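\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{A direct proof of the quantum Weingarten formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Banica--Collins integration formula for the free orthogonal and unitary quantum groups. It uses linear algebra and the GNS construction, and no representation theory. The existence of the Haar state and the description of intertwiners by diagrams come out as consequences.
\end{abstract}

\maketitle

\section*{Introduction}

Polynomial integrals over the classical groups can be computed by inverting a Gram matrix of pairings (\cite{we}, \cite{cs}). Banica and Collins showed in \cite{bc} that the same is true for Wang's free quantum groups. For the orthogonal one, $A_o(n)$, their theorem reads
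$$\int u_{i_1j_1}\ldots u_{i_mj_m}=\sum_{p,q}\delta_{pi}\delta_{qj}W_m(p,q)$$
where $p,q$ are non-crossing pairings of $m$ points, and $W_m$ is the inverse of their Gram matrix. The known proof rests on two results:

I. The Haar state exists, and it sends a corepresentation to the projection onto its fixed vectors. This is due to Woronowicz (\cite{wo1}).

II. The fixed vectors of $u^{\otimes m}$ are spanned by the non-crossing pairings. This is due to Banica (\cite{ba1}, \cite{ba2}), and comes from Woronowicz's Tannaka--Krein duality (\cite{wo2}).

The difficulty lies in II, and the shortest proof of it that we know is Malacarne's (\cite{ma}). She builds a bialgebra out of commutants of diagrams, identifies it with the $*$-algebra given by the orthogonality relations, and concludes by a bicommutant argument. The passage to the $C^*$-algebra is provided by a general theorem, stating that a Hopf $*$-algebra generated by coefficients of unitary corepresentations comes from a compact quantum group (\cite{dk}, or theorem 1.6.7 in \cite{nt}). This theorem is proved by decomposing into irreducibles, establishing orthogonality relations, and deducing that the invariant functional is positive. Some such step is needed, because a $C^*$-completion could a priori create new relations, hence new fixed vectors.

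In this paper we use neither I nor II. We take the right side of the formula as the definition of a functional, and check that it is an invariant state. The only real issue is positivity. The observation is that the moments $\int fg^*$, with $f,g$ monomials of bounded degree, form a principal submatrix of
$$M=\sum_{p,q}W(p,q)\,T_p\otimes T_q$$
where $T_p$ is the matrix of the diagram $p$. The $T_p$ span a $*$-algebra, and this alone forces $M\geq 0$, by a computation of a few lines. Irreducible corepresentations, orthogonality relations, commutants and the antipode never appear, and no result about quantum groups is quoted. On the other hand, we do not reprove the general duality theorem of \cite{wo2}, \cite{ma}.

Several ingredients are borrowed. Constructing the Haar functional algebraically, before completing, is the plan of \cite{wo2} and \cite{dk}; see also Rollier and Vaes (\cite{rv}). The inequality $M\geq 0$ is a form of the classical fact that conditional expectations are completely positive (\cite{ntu}), with $M$ as Choi matrix (\cite{ch}). Choi matrices were read as noncommutative moment matrices by Kar, Roberson, Seppelt and Zeman (\cite{krsz}), in order to remove quantum groups from the proof of the Man\v{c}inska--Roberson theorem on graphs, and theirs is the closest idea that we know. Finally, the linear identities which orthogonality imposes on Weingarten matrices are exploited in \cite{we}, \cite{cm}, \cite{brc}. There they are deduced from the integral, while here they serve to construct it.

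Sections 1 and 2 contain the definitions, and the elementary facts on diagrams that every proof uses. The positivity lemma is in 3, and the orthogonal formula is proved in 4. In 5 we recover II and the moments of diagonal coefficients, and in 6 we treat the unitary quantum group.

\section{The orthogonal quantum group}

We fix $n\geq 2$, as is needed in \cite{bc} for the Gram matrices to be invertible. All algebras are unital. The following definition is from \cite{wa}.

\begin{definition}
$A_o(n)$ is the universal $C^*$-algebra on self-adjoint generators $u_{rs}$, with $1\leq r,s\leq n$, subject to $uu^t=u^tu=1$.
\end{definition}

The elements $\sum_tu_{rt}\otimes u_{ts}$ satisfy the same relations, so they are the images of the $u_{rs}$ under a morphism $\Delta:A_o(n)\to A_o(n)\otimes A_o(n)$.

\begin{definition}
A Haar state is a state $\varphi$ such that
$$(id\otimes\varphi)\Delta=(\varphi\otimes id)\Delta=\varphi(\cdot)1.$$
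\end{definition}

There is at most one, since two of them satisfy $\psi=(\psi\otimes\varphi)\Delta=\varphi$. We do not assume that there is one.

The letters $i,j$ will denote multi-indices with entries in $\{1,\ldots,n\}$. Those of length $m$ label the standard basis $e_i$ of $V^{\otimes m}$, where $V=\mathbb C^n$. We write $\bar{\imath}$ for $i$ read backwards, and $u^{\otimes m}$ for the matrix with entries
$$u_{ij}=u_{i_1j_1}\ldots u_{i_mj_m}.$$
In particular $V^{\otimes 0}=\mathbb C$ and $u^{\otimes 0}=1$.

We call \emph{insertion} a map $E:V^{\otimes m}\to V^{\otimes m+2}$ which puts the vector $\sum_te_t\otimes e_t$ at a given place among the $m$ factors. These maps give a linear description of the relations.

\begin{proposition}
Let $\mathcal F$ be the free $*$-algebra on self-adjoint variables $x_{rs}$, and let $I$ be the ideal generated by the entries of $xx^t-1$ and $x^tx-1$. Then $I$ is the linear span of the entries of the matrices
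$$x^{\otimes m+2}E-Ex^{\otimes m},\qquad E^*x^{\otimes m+2}-x^{\otimes m}E^*$$
where $m\geq 0$, and $E$ is an insertion.
\end{proposition}

\begin{proof}
These entries are respectively the elements
$$f\Big(\sum_tx_{rt}x_{st}-\delta_{rs}\Big)g,\qquad f\Big(\sum_tx_{tr}x_{ts}-\delta_{rs}\Big)g$$
where $f,g$ are arbitrary monomials.
\end{proof}

\section{Diagram matrices}

The material in this section is standard. Let $D_m$ be the set of non-crossing pairings of $\{1,\ldots,m\}$, with pairs drawn as strings. It is empty for $m$ odd, and has one element for $m=0$. For $p\in D_m$ we put $\delta_{pi}=1$ if $i$ is constant on each string of $p$, and $\delta_{pi}=0$ otherwise.

\begin{definition}
The vector of $p\in D_m$ is $\xi_p=\sum_i\delta_{pi}e_i$. Given a splitting $m=k+k'$, the diagram matrix of $p$ is the $n^k\times n^{k'}$ matrix
$$T_p(i,i')=\delta_{p,\,i\bar{\imath}'}$$
where $i\bar{\imath}'$ is $i$ followed by the reverse of $i'$.
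\end{definition}

In pictures, the last $k'$ points of $p$ are bent upwards. This gives a Temperley--Lieb diagram, whose lower and upper rows carry $i$ and $i'$, both read from left to right. Identity matrices, insertions, and the column vectors $\xi_p$ are examples of diagram matrices.

\begin{definition}
The Gram matrix of $D_m$ is $G_m(p,q)=n^{l(p,q)}$, where $l(p,q)$ counts the loops formed by the strings of $p$ and $q$ together.
\end{definition}

\begin{proposition}
We have $\langle\xi_p,\xi_q\rangle=Tr(T_pT_q^*)=G_m(p,q)$. The adjoint of a diagram matrix is a diagram matrix, and the product of two composable ones is a scalar multiple of a diagram matrix.
\end{proposition}

\begin{proof}
Both scalar products equal $\sum_i\delta_{pi}\delta_{qi}$, which counts the choices of one index per loop. Taking the adjoint exchanges the two rows. For a product, stack the two diagrams and sum over the indices of the middle row. Each closed curve gives a factor $n$. The other curves form a non-crossing diagram, and force equal indices at their ends.
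\end{proof}

The next proof is the usual triangularity argument for Dyck words; compare \cite{fk}.

\begin{proposition}
The vectors $\xi_p$ with $p\in D_m$ are linearly independent. Thus the Weingarten matrix $W_m=G_m^{-1}$ exists.
\end{proposition}

\begin{proof}
A pairing $q\in D_m$ is determined by the set $L(q)$ of left ends of its strings. Define $i(q)\in\{1,2\}^m$ by requiring that $i(q)_s$ has the parity of $s$ exactly when $s\in L(q)$. The two ends of a string of any $p\in D_m$ have opposite parities, so $\delta_{p,i(q)}=1$ if and only if each string of $p$ has exactly one end in $L(q)$.

This holds for $p=q$. If it holds for $p\neq q$, then $L(q)$ is obtained from $L(p)$ by moving some points to the right, so it has a larger sum. Ordering $D_m$ by this sum makes the matrix $(\delta_{p,i(q)})$ triangular, with $1$ on the diagonal.
\end{proof}

Our $D_{2k},G_{2k},W_{2k}$ are denoted $D(k),G_{kn},W_{kn}$ in \cite{bc}.

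\section{Positivity}

The following statement about matrices takes the place of the representation theory.

\begin{lemma}
Let $B\subset M_N(\mathbb C)$ be a unital $*$-subalgebra having a basis of real matrices $T_p$, and let $W$ be the inverse of $G(p,q)=Tr(T_pT_q^*)$. Then
$$M=\sum_{p,q}W(p,q)\,T_p\otimes T_q$$
is positive semidefinite.
\end{lemma}

\begin{proof}
Let $\omega=\sum_{r=1}^Ne_r\otimes e_r$. We have
$$Tr(MX)=\langle X\omega,\omega\rangle\qquad\mbox{for all }X\in B\otimes B.$$
Indeed, the elements $X=T_p^*\otimes T_q^*$ span $B\otimes B$, and for them the left side is $(GWG)(p,q)$, while the right side is $\sum_{r,s}T_p(r,s)T_q(r,s)=G(p,q)$.

This identity determines $M$ within $B\otimes B$. By complex conjugation $M^*$ satisfies it too, so $M=M^*$. Now let $\lambda$ be an eigenvalue of $M$. Its spectral projection $X$ is a polynomial in $M$, so it lies in $B\otimes B$, and the identity gives $\lambda\,Tr(X)=\|X\omega\|^2\geq 0$.
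\end{proof}

As an example, the two diagram matrices on $V^{\otimes 2}$ are $1$ and $ne$, with $e$ a rank one projection. Here $W=W_4$ has negative entries, but
$$M=e\otimes e+\frac{(1-e)\otimes(1-e)}{n^2-1}.$$

\section{The integration formula}

We can now prove theorem 4.1 of \cite{bc}, together with the existence of the integral.

\begin{theorem}
$A_o(n)$ has a unique Haar state. Its values on monomials are
$$\int u_{i_1j_1}\ldots u_{i_mj_m}=\sum_{p,q\in D_m}\delta_{pi}\delta_{qj}W_m(p,q)$$
and in particular they vanish for $m$ odd.
\end{theorem}

\begin{proof}
The right side is the $(i,j)$ entry of
$$P_m=\sum_{p,q\in D_m}W_m(p,q)\,\xi_p\xi_q^*.$$
This matrix fixes each $\xi_p$ and kills the vectors orthogonal to all of them, so it is the orthogonal projection onto their span $N_m$. Define a linear form $h$ on the free algebra $\mathcal F$ by $h(x_{ij})=P_m(i,j)$, for $i,j$ of length $m\geq 0$. Note that $h(1)=1$.

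\medskip

(1) \emph{The form $h$ vanishes on $I$.} For an insertion $E$, proposition 2.1 gives $EN_m\subset N_{m+2}$ and $E^*N_{m+2}\subset N_m$. Therefore
$$EP_m=P_{m+2}EP_m=P_{m+2}E.$$
This equality and its adjoint say that $h$ kills the entries of the matrices in proposition 1.1.

\medskip

(2) \emph{The form $h$ is positive.} Fix $d$, and view operators on $\bigoplus_{k\leq d}V^{\otimes k}$ as block matrices. For $k,k'\leq d$ and $p\in D_{k+k'}$, place $T_p$ in the block $(k,k')$, with zeros elsewhere. By propositions 2.1 and 2.2 these real matrices form a basis of a unital $*$-algebra. Matrices in different blocks are orthogonal, so the Gram matrix of this basis is the direct sum of the $G_{k+k'}$, over all pairs $(k,k')$.

Let $M\geq 0$ be the matrix given by lemma 3.1. For $i,j$ of length $k$ and $i',j'$ of length $k'$, its entry in row $(i,j)$ and column $(i',j')$ is
$$\sum_{p,q\in D_{k+k'}}W_{k+k'}(p,q)\,\delta_{p,\,i\bar{\imath}'}\,\delta_{q,\,j\bar{\jmath}'}=h\big(x_{ij}(x_{i'j'})^*\big)$$
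because the adjoint of a monomial is the reversed monomial. These numbers thus form a principal submatrix of $M$, and $h(ff^*)\geq 0$ for every $f\in\mathcal F$ of degree at most $d$.

\medskip

(3) \emph{The form $h$ gives a state on $A_o(n)$.} This is the GNS construction. Let $H$ be the separated completion of $\mathcal F$ for $\langle f,g\rangle=h(g^*f)$. By (1), the elements of $I$ vanish in $H$, and
$$\sum_r\|x_{rs}f\|^2=h\Big(f^*\sum_rx_{rs}^2\,f\Big)=\|f\|^2.$$
So left multiplications by the $x_{rs}$ define self-adjoint contractions on $H$, which satisfy the relations in definition 1.1. We get a representation of $A_o(n)$, and the vector $1\in H$ gives a state with $\varphi(u_{ij})=P_m(i,j)$.

\medskip

(4) \emph{The state $\varphi$ is invariant.} A nonempty non-crossing pairing has a string joining two neighbours, so by induction each $\xi_p$ is a product of insertions. Proposition 1.1 then gives $u^{\otimes m}\xi_p=\xi_p$ and $\xi_p^*u^{\otimes m}=\xi_p^*$, and hence
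$$u^{\otimes m}P_m=P_mu^{\otimes m}=P_m.$$
The $(i,j)$ entries of these three matrices are $(id\otimes\varphi)\Delta(u_{ij})$, $(\varphi\otimes id)\Delta(u_{ij})$ and $\varphi(u_{ij})1$. Since monomials span a dense subspace, $\varphi$ is a Haar state. Uniqueness was noted after definition 1.2.
\end{proof}

\section{Intertwiners and diagonal coefficients}

Banica's description of the intertwiners, which is the input of the proof in \cite{bc}, now follows from the formula.

\begin{corollary}
The fixed vectors of $u^{\otimes m}$ are spanned by the $\xi_p$. The scalar matrices $T$ satisfying $u^{\otimes k}T=Tu^{\otimes k'}$ are spanned by the $T_p$, with $p\in D_{k+k'}$.
\end{corollary}

\begin{proof}
The $\xi_p$ are fixed by step (4). Conversely, integrating $u^{\otimes m}\xi=\xi$ gives $P_m\xi=\xi$. Since $u^{\otimes k'}$ is unitary, the condition on $T$ is equivalent to $u^{\otimes k}T(u^{\otimes k'})^*=T$. Written in entries, this says that the vector $\sum_{i,i'}T(i,i')e_{i\bar{\imath}'}$ is fixed by $u^{\otimes k+k'}$, so the first assertion applies.
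\end{proof}

We also record the moment formula on which the applications in \cite{bc} are based, with the proof given there.

\begin{corollary}
For $1\leq s\leq n$ we have
$$\int(u_{11}+\ldots+u_{ss})^m=\sum_{p,q\in D_m}W_m(p,q)\,s^{l(p,q)}.$$
\end{corollary}

\begin{proof}
Take $j=i$ in theorem 4.1, and sum over $i\in\{1,\ldots,s\}^m$.
\end{proof}

\section{The unitary quantum group}

The same four steps apply to the second algebra of \cite{wa}, once the strings are oriented.

\begin{definition}
$A_u(n)$ is the universal $C^*$-algebra on generators $v_{rs}$, with $1\leq r,s\leq n$, such that both $v$ and $v^t$ are unitary.
\end{definition}

The morphism $\Delta$ and the notion of Haar state are as in section 1. Put $v_{rs}^\alpha=v_{rs}$ and $v_{rs}^\beta=v_{rs}^*$. For a word $a=a_1\ldots a_m$ in the letters $\alpha,\beta$, of length $|a|=m$, let $v^a$ be the matrix with entries
$$v^a_{ij}=v_{i_1j_1}^{a_1}\ldots v_{i_mj_m}^{a_m}.$$
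If $\bar a$ denotes $a$ read backwards, with the two letters exchanged, then $(v^a_{ij})^*=v^{\bar a}_{\bar{\imath}\bar{\jmath}}$.

\begin{definition}
$D_a\subset D_{|a|}$ consists of the pairings in which the two ends of each string carry different letters of $a$. Its Gram matrix $G_a$ is the restriction of $G_{|a|}$ to $D_a$, and $W_a=G_a^{-1}$.
\end{definition}

The inverse exists by proposition 2.2. We say that a diagram matrix $T_p$ of size $n^{|a|}\times n^{|b|}$ has \emph{type} $(a,b)$ when $p\in D_{a\bar b}$.

\begin{proposition}
The identity of $V^{\otimes|a|}$ has type $(a,a)$. If $T,T'$ have types $(a,b),(b,c)$, then $T^*$ has type $(b,a)$, and $TT'$ is a multiple of a diagram matrix of type $(a,c)$.
\end{proposition}

\begin{proof}
Write $a$ on the lower row and $b$ on the upper row. Having type $(a,b)$ means that strings within a row join different letters, and that strings between the rows join equal letters. This gives the assertions on identities and adjoints. Now draw $\alpha$ as an upward arrow, and $\beta$ as a downward arrow. The condition says that each string has an orientation agreeing with the arrows at its ends, and this is preserved by stacking.
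\end{proof}

The following is theorem 9.5 of \cite{bc}.

\begin{theorem}
$A_u(n)$ has a unique Haar state. Its values on monomials are
$$\int v_{i_1j_1}^{a_1}\ldots v_{i_mj_m}^{a_m}=\sum_{p,q\in D_a}\delta_{pi}\delta_{qj}W_a(p,q)$$
and in particular they vanish unless $\alpha$ and $\beta$ occur equally often in $a$.
\end{theorem}

\begin{proof}
The right side is the $(i,j)$ entry of the orthogonal projection $P_a$ onto $N_a=span\{\xi_p\mid p\in D_a\}$. On the free $*$-algebra with generators $x_{rs}$, no longer self-adjoint, define $h(x^a_{ij})=P_a(i,j)$.

(1) The defining relations are
$$\sum_tx_{rt}^\gamma x_{st}^{\gamma'}=\delta_{rs},\qquad\sum_tx_{tr}^\gamma x_{ts}^{\gamma'}=\delta_{rs}$$
with $\gamma\gamma'=\alpha\beta$ or $\beta\alpha$. As in proposition 1.1, their ideal is spanned by the entries of $x^bE-Ex^a$ and $E^*x^b-x^aE^*$, where $b$ is obtained from $a$ by inserting $\alpha\beta$ or $\beta\alpha$, and $E$ is the insertion at the same place. This $E$ has type $(b,a)$, and $N_a$ is spanned by the diagram matrices of type $(a,\emptyset)$. By proposition 6.1 we get $EN_a\subset N_b$ and $E^*N_b\subset N_a$. Thus $EP_a=P_bE$, and $h$ vanishes on the ideal.

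(2) Consider $\bigoplus_{|a|\leq d}V^{\otimes|a|}$, with one summand for each word, and place the diagram matrices of type $(a,b)$ in the block $(a,b)$. By propositions 6.1 and 2.2 they form a basis of a unital $*$-algebra, with Gram matrix the direct sum of the $G_{a\bar b}$. In the matrix $M$ of lemma 3.1, take the row $(i,j)$ with $i,j$ both in the summand $a$, and the column $(i',j')$ with $i',j'$ both in the summand $b$. The entry is
$$\sum_{p,q\in D_{a\bar b}}W_{a\bar b}(p,q)\,\delta_{p,\,i\bar{\imath}'}\,\delta_{q,\,j\bar{\jmath}'}=h\big(x^a_{ij}(x^b_{i'j'})^*\big)$$
so $h$ is positive.

(3) The relations give $\sum_r\|x_{rs}^\gamma f\|^2=\|f\|^2$ for $\gamma=\alpha,\beta$. Left multiplications by $x_{rs}$ and $x_{rs}^*$ are therefore mutually adjoint contractions on the GNS space. They satisfy the relations, so we get a state on $A_u(n)$ with $\varphi(v^a_{ij})=P_a(i,j)$.

(4) Removing strings between neighbours, one at a time, writes each $\xi_p$ with $p\in D_a$ as a product of insertions of the kind used in (1). Hence $v^aP_a=P_av^a=P_a$, which is the invariance of $\varphi$. Uniqueness holds as in section 1.
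\end{proof}

\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 322} (1996), 241--244.

\bibitem{ba2}T. Banica, Le groupe quantique compact libre $U(n)$, {\em Comm. Math. Phys.} {\bf 190} (1997), 143--172.

\bibitem{bc}T. Banica and B. Collins, Integration over compact quantum groups, {\em Publ. Res. Inst. Math. Sci.} {\bf 43} (2007), 277--302.

\bibitem{brc}M. Brannan and B. Collins, Dual bases in Temperley--Lieb algebras, quantum groups, and a question of Jones, {\em Quantum Topol.} {\bf 9} (2018), 715--748.

\bibitem{ch}M.-D. Choi, Completely positive linear maps on complex matrices, {\em Linear Algebra Appl.} {\bf 10} (1975), 285--290.

\bibitem{cm}B. Collins and S. Matsumoto, Weingarten calculus via orthogonality relations: new applications, {\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 14} (2017), 631--656.

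\bibitem{cs}B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, {\em Comm. Math. Phys.} {\bf 264} (2006), 773--795.

\bibitem{dk}M. S. Dijkhuizen and T. H. Koornwinder, CQG algebras: a direct algebraic approach to compact quantum groups, {\em Lett. Math. Phys.} {\bf 32} (1994), 315--330.

\bibitem{fk}I. B. Frenkel and M. G. Khovanov, Canonical bases in tensor products and graphical calculus for $U_q(sl_2)$, {\em Duke Math. J.} {\bf 87} (1997), 409--480.

\bibitem{krsz}P. N. Kar, D. E. Roberson, T. Seppelt and P. Zeman, NPA hierarchy for quantum isomorphism and homomorphism indistinguishability, arXiv:2407.10635.

\bibitem{ma}S. Malacarne, Woronowicz's Tannaka--Krein duality and free orthogonal quantum groups, {\em Math. Scand.} {\bf 122} (2018), 151--160; arXiv:1602.04807.

\bibitem{ntu}M. Nakamura, M. Takesaki and H. Umegaki, A remark on the expectations of operator algebras, {\em K\=odai Math. Sem. Rep.} {\bf 12} (1960), 82--90.

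\bibitem{nt}S. Neshveyev and L. Tuset, {\em Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es {\bf 20}, Soc. Math. France, 2013.

\bibitem{rv}L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, arXiv:2209.03770.

\bibitem{wa}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\bibitem{we}D. Weingarten, Asymptotic behavior of group integrals in the limit of infinite rank, {\em J. Math. Phys.} {\bf 19} (1978), 999--1001.

\bibitem{wo1}S. L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

\bibitem{wo2}S. L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, {\em Invent. Math.} {\bf 93} (1988), 35--76.

\end{thebibliography}

\end{document}
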